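\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{condition}[thm]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
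\newcommand{\cP}{\mathcal{P}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\un}[1]{{\textstyle\bigcup}#1}
\newcommand{\pair}[1]{\langle #1,\gamma\rangle}
\DeclareMathOperator{\ord}{ord}

\title{Complex realizability of tropical curves and the ample cone of \texorpdfstring{$\overline{\mathcal{M}}_{0,n}$}{M0n-bar}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an inequality for the intersection numbers of a complex curve in $\Mbar_{0,n}$ with an expanding family of boundary divisors. It is uniform in $n$ and in the degree and genus of the curve, and it is false in positive characteristic. It is therefore an obstruction to realizing tropical curves that is special to characteristic zero.

In the second part, we use it to construct ample divisors on $\Mbar_{0,n}$ over $\C$ that do not become effective sums of boundary divisors until one adds at least $n^{1/2-o(1)}$ times their degree in $\psi$-hypersurfaces. The exponent $1/2$ is optimal. The same classes fail to be nef in characteristic $p$, by the same margin.
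\end{abstract}

\maketitle

\section{Introduction}

The paper is in two parts. The first, summarized in Section \ref{sec:intro1}, is about curves in $\Mbar_{0,n}$. Their intersection numbers with the boundary satisfy the tropical balancing condition. We show that over $\C$ they also satisfy a much stronger inequality.

The second, summarized in Section \ref{sec:intro2}, is about divisors. We use the inequality to prove that certain divisors are ample. This determines, up to logarithms, how far the class of an ample hypersurface can be from the classes that degenerate onto the boundary.

Throughout, the marks are $V\cup\{\infty\}$, where $\abs V=N=n-1\ge3$. For $S\subsetneq V$ with $\abs S\ge2$, let $\Delta_S$ be the boundary divisor on which the marks of $S$ come together. The class $\psi=\psi_\infty$ is the pullback of a hyperplane under the Kapranov map $\Mbar_{0,n}\to\P^{n-3}$. The \emph{degree} of a divisor class is $\deg D=D\cdot\psi^{n-4}$.

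\subsection{Background: Degenerating onto the boundary}
Griffin, Levinson, Ramadas and Silversmith \cite{GLRS} give a tropical formula for the limit of a subvariety that degenerates onto the boundary of a tropical compactification. They apply it to degenerate complete intersections of $\psi$-hypersurfaces to unions of strata of $\Mbar_{0,n}$. Behind such results is Fulton's question: which effective classes on $\Mbar_{0,n}$ are effective sums of strata?

Call a divisor class \emph{boundary-effective} if it is a nonnegative combination of the $\Delta_S$. The rigid divisors of Keel and Vermeire \cite{Vermeire} are not boundary-effective. Gibney, Keel and Morrison \cite[Question 0.13]{GKM} asked whether all \emph{F-nef} classes are, where F-nef means nonnegative on the one-dimensional strata. The answer is yes for $n\le8$ \cite{FM}, but Pixton \cite{Pixton} found a nef counterexample for $n=12$.

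Since $\psi$ is a combination of all the $\Delta_S$ with positive coefficients, $D+t\psi$ is always boundary-effective for large $t$. The least such $t$, compared with $\deg D$, measures how badly $D$ fails.

\subsection{Background: Nefness and the characteristic}
The F-conjecture predicted that F-nef classes are nef. It would have made the ample cone combinatorial and independent of the ground field. Alexeev has disproved it, both in characteristic zero \cite{Alexeev0} and in characteristic $p$ \cite{AlexeevP}.

The standard combinatorial way to prove that a divisor is nef is to show that its restriction to every stratum is boundary-effective \cite{GKM,GM,Fedorchuk}. This works in all characteristics at once. One could still hope that such methods find the complex ample cone approximately. We show that they do not.

\subsection{Part \ref{part:curves}: An inequality for complex curves}\label{sec:intro1}
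Let $\gamma$ be a curve in $\Mbar_{0,n}$ meeting $\M_{0,n}$. The numbers $c_S=\gamma\cdot\Delta_S\ge0$ and $d=\gamma\cdot\psi$ satisfy
\begin{equation}\label{eq:balanceintro}
\sum_{S\ni i,j}c_S=d\qquad\text{for all }i\ne j\text{ in }V.
\end{equation}
This says that the $c_S$ are balanced weights on the rays of $\M_{0,n}^{\mathrm{trop}}$, so they form a tropical curve. We say that a set $Z$ \emph{contains a third of} $B$ if $\abs{B\cap Z}\ge\abs B/3$, and similarly for other fractions.

\begin{thmx}[See Thm. \ref{thm:main1}]\label{thm:A}
For every $\sigma\in(0,1)$ there is a constant $A(\sigma)$ with the following property. Let $\cB$ be a set of proper subsets of $V$ of size at least $2$, and let $M\ge1$ be an integer. Suppose that every $Z\subseteq V$ with $\abs Z\le\sigma N$ contains a third of fewer than $M$ members of $\cB$. Then every complex curve $\gamma$ in $\Mbar_{0,n}$ that meets $\M_{0,n}$ satisfies
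\[
\sum_{B\in\cB}\gamma\cdot\Delta_B\le A(\sigma)\,M\,(\gamma\cdot\psi).
\]
\end{thmx}

\begin{ex}\label{ex:designs}
Suppose the members of $\cB$ have size $k$ and pairwise share at most $k^2/N$ marks. Balancing bounds $\sum_B c_B$ by about $(N/k)^2d$. Theorem \ref{thm:A} improves this to $O(N/k)\,d$; see Corollary \ref{cor:designs}.

The improvement is false in characteristic $p$. Take as marks the $N=q^2$ functions $az+b$ with $a,b\in\F_q$. The resulting curve has $d=1$. At each $z\in\F_q$ the marks collide in $q$ sets of size $q$, and these $q^2$ sets pairwise share at most one mark. So $\sum_Bc_B=q^2$, while $N/k=q$.
\end{ex}

\subsection{Part \ref{part:divisors}: Application to the ample cone}\label{sec:intro2}
The Picard group of $\Mbar_{0,n}$ does not depend on the ground field, so a class over $\C$ can also be regarded as a class in characteristic $p$.

\begin{thmx}[See Thm. \ref{thm:nef} and Section \ref{sec:construction}]\label{thm:B}
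There is an absolute constant $c>0$ with the following property. Let $p$ be a prime, and suppose that
\[
t_0:=\frac{c\sqrt n}{p\,(\log n)^3}\ge1.
\]
Then there is a very ample divisor $D$ on $\Mbar_{0,n}$ over $\C$ such that, for all $0\le t\le t_0\deg D$:
\begin{enumerate}
\item $D+t\psi$ is not boundary-effective;
\item in characteristic $p$, the class $D+t\psi$ has negative degree on a rational curve meeting $\M_{0,n}$.
\end{enumerate}
\end{thmx}

Thus a general member of $\abs D$ cannot be degenerated onto the boundary, even together with $t_0\deg D$ further $\psi$-hypersurfaces. Moreover, no criterion valid in all characteristics can prove that any of the ample classes $D+t\psi$ is nef. For fixed $p$, both statements are optimal up to the logarithms, by the following elementary bound.

\begin{thmx}[See Section \ref{sec:upper}]\label{thm:C}
If $D$ is F-nef, then $D+2\sqrt n\,(\deg D)\,\psi$ is boundary-effective. In particular, it is nonnegative on every curve meeting $\M_{0,n}$, in every characteristic.
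\end{thmx}

So the F-nef cone extends a distance $n^{1/2+o(1)}$ beyond the boundary-effective cone, and the complex ample cone already extends that far.

\subsection{Relation to earlier work}
The closest predecessors of Theorem \ref{thm:B} are Pixton's divisor \cite{Pixton}, which comes from one block design, and Alexeev's divisors \cite{AlexeevP}, which are F-nef and negative on curves in characteristic $p$. Like Alexeev, we use marks that collide in large blocks over the rational points of a finite field. He shows that his curves do not lift to characteristic zero. To prove that a divisor is nef, we must instead control all complex curves, in all strata.

For $d=1$, Theorem \ref{thm:A} concerns line arrangements, for which constraints special to $\C$ are classical \cite{Hirzebruch,Toth}. Here the degree and the genus are arbitrary.

Several tools are borrowed. Bounding intersection numbers by Lelong numbers is as in Demailly's treatment of Seshadri constants \cite{Demailly}. Lemma \ref{lem:crowded} uses random sampling in the manner of Clarkson and Shor \cite{CS}. Lemma \ref{lem:extend} is a fractional form of the argument of Feldman, Friedman and Pippenger \cite{FFP} for nonblocking networks. The set function in Section \ref{sec:nef} is modeled on the matroids that Balcan and Harvey \cite{BH} build from expanders.

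\begin{remark}
We do not determine the ample cone, and we do not decide whether every F-nef divisor is effective. We have not optimized the constants or the power of $\log n$, and our examples need very large $n$.
\end{remark}

\subsection{Outline of the paper}
Part \ref{part:curves} consists of Section \ref{sec:background}, which sets up the notation, and Section \ref{sec:potential}, which proves Theorem \ref{thm:A}. In Part \ref{part:divisors}, Section \ref{sec:nef} attaches a nef divisor to any sufficiently expanding family of sets. Section \ref{sec:construction} constructs such families and proves Theorem \ref{thm:B}. Section \ref{sec:upper} proves Theorem \ref{thm:C}.

\part{An inequality for complex curves}\label{part:curves}

\section{Background: Divisors, strata and set functions}\label{sec:background}

\subsection{The Picard group}
We use the following standard facts \cite{Keel,Kapranov}. Over any field, the classes $\psi$ and $\Delta_S$ with $\abs S\ge3$ form a basis of the Picard group. In this basis, $\deg D$ is the coefficient of $\psi$. If $\Delta_S$ meets $\Delta_{S'}$, then $S$ and $S'$ are nested or disjoint.

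The cotangent line bundle at $\infty$ has sections $s_{ij}$, for $i,j\in V$, with no common zero. They satisfy $s_{ij}+s_{jk}=s_{ik}$. On a smooth curve with marks $x_i\in\mathbb A^1$, they are proportional to the differences $x_i-x_j$. For $i\ne j$, the divisor of $s_{ij}$ is $\sum_{S\ni i,j}\Delta_S$.

Let $f$ be a real function on the subsets of $V$ with $f(\emptyset)=0$. Put $\bar f(S)=f(S)-\sum_{i\in S}f(\{i\})$ and
\[
D_f=\bar f(V)\,\psi-\sum_S\bar f(S)\,\Delta_S.
\]
For nonempty $T\subseteq V$, let $e_T(S)$ be $1$ if $T\subseteq S$ and $0$ otherwise. The $e_T$ form a basis of these functions. We have $D_{e_T}=0$ if $\abs T\le2$. For $\abs T\ge3$, the class $D_{e_T}$ is the pullback of $\psi_\infty$ from $\Mbar_{0,T\cup\{\infty\}}$, and it has degree $1$.

\subsection{Curves in strata}

\begin{definition}\label{def:test}
A \emph{test curve} consists of the following data:
\begin{itemize}
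\item a set $\cP$ of at least three disjoint nonempty subsets of $V$, called \emph{parts}, whose union we denote by $Q$;
\item a morphism $\gamma:C\to\Mbar_{0,\cP\cup\{\infty\}}$ from a smooth connected projective curve, whose image meets the interior.
\end{itemize}
A \emph{cluster} is a union $S\ne Q$ of at least two parts. Let $m_z(S)\ge0$ be the multiplicity at $z\in C$ of the pullback of the corresponding boundary divisor. Put $c_S=\sum_zm_z(S)$ and $d=\deg\gamma^*\psi$.
\end{definition}

Sums over $S$ involving $c_S$ or $m_z(S)$ run over clusters. For $i,j\in Q$, we write $s_{ij}$ for the pullback to $C$ of the section attached to the parts of $i$ and $j$. It is zero if these parts agree. If they differ, then
\begin{equation}\label{eq:orders}
\ord_zs_{ij}=\sum_{S\ni i,j}m_z(S),\qquad
\min(\ord_zs_{ij},\ord_zs_{ik})=\sum_{S\ni i,j,k}m_z(S),\qquad
\sum_{S\ni i,j}c_S=d
\end{equation}
for every $k\in Q$. The second formula holds because the clusters $S\ni i$ with $m_z(S)>0$ form a chain.

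For a set function $f$, define
\[
\pair f=d\,f^{\cP}(Q)-\sum_Sc_S\,f^{\cP}(S),\qquad\text{where}\quad f^{\cP}(S)=f(S)-\sum_{P\in\cP,\ P\subseteq S}f(P).
\]
If the parts are the singletons of $V$, this is $D_f\cdot\gamma$. We have $\pair{e_T}=0$ unless $T\subseteq Q$ and $T$ contains marks $i,j$ in different parts. In that case
\begin{equation}\label{eq:eT}
\pair{e_T}=d-\sum_{S\supseteq T}c_S=\sum_{S\ni i,j,\ S\not\supseteq T}c_S.
\end{equation}
In particular $0\le\pair{e_T}\le d$ always, and $\pair{e_T}=0$ if $T$ meets at most two parts.

\begin{lem}\label{lem:criterion}
If $\pair f\ge0$ for every complex test curve, then $D_f$ is nef over $\C$.
\end{lem}

\begin{proof}
The generic point of an irreducible curve lies in some open stratum. Root the dual tree of this stratum at $\infty$. The branches at a vertex $v$ that point away from the root give a set $\cP_v$ of disjoint subsets of $V$, and the closed stratum is $\prod_v\Mbar_{0,\cP_v\cup\{\infty\}}$. The normalization of the curve projects to a test curve $\gamma_v$ for each $v$ with $\abs{\cP_v}\ge3$.

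We claim that the degree of $D_f$ on the curve is $\sum_v\langle f,\gamma_v\rangle$. By linearity we may take $f=e_T$ with $\abs T\ge3$. Let $v$ be the vertex farthest from the root whose parts together contain $T$. On the stratum, $D_{e_T}$ is pulled back from the factor at $v$, by forgetting the parts that miss $T$ and taking $\psi_\infty$. Its degree is therefore given by \eqref{eq:eT}, or is zero if $\abs{\cP_v}=2$. Every other vertex contributes zero to the sum.
\end{proof}

\section{Potentials with poles at the collisions}\label{sec:potential}

We prove a stronger form of Theorem \ref{thm:A}, which Part \ref{part:divisors} needs. It applies in strata, and it also counts collisions of almost all the marks of a set.

\begin{thm}\label{thm:main1}
For every $\sigma\in(0,1)$ there are constants $0<\tau\le\sigma/2$ and $A_1$ with the following property. Let $\gamma$ be a complex test curve whose parts have size at most $\tau\abs Q$. Let $\cB$ be a finite indexed family of nonempty subsets of $Q$, and let $M\ge1$ be an integer. Suppose that every $Z\subseteq Q$ with $\abs Z\le\sigma\abs Q$ contains a third of fewer than $M$ members. Then there is a subfamily $\cA\subseteq\cB$ with $\abs\cA\le A_1M$ such that
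\begin{equation}\label{eq:main1}
\sum_{\abs S\le\tau\abs Q}c_S\cdot\#\{B\in\cB\setminus\cA:\abs{B\setminus S}\le\tau\abs B\}\le \frac{A_1M}{\abs Q^3}\sum_{i,j,k\in Q}\pair{e_{\{i,j,k\}}}.
\end{equation}
\end{thm}

Here is the idea. To each $B\in\cB$ we attach a potential on $C$ that has a pole where the marks of $B$ collide, and that vanishes where they are spread out. At any one point, only $O(M)$ of these potentials are nonzero. We then distribute their curvature evenly among the marks.

\begin{notation}\label{not:constants}
Fix the data of Theorem \ref{thm:main1}, and put
\[
R=\lceil24/\sigma\rceil,\qquad\eta=\frac1{12R^2},\qquad\tau=\min\Big(\frac{\sigma}{8R},\frac\eta{10}\Big).
\]
Call $Z\subseteq Q$ \emph{small} if $\abs Z\le\sigma\abs Q$. Let $C^\circ\subseteq C$ be the preimage of the interior.

Let $\cA_1$ consist of the members of $\cB$ a third of which lies in a single part. The parts can be grouped into at most $1+2/\sigma$ small sets, so $\abs{\cA_1}\le(1+2/\sigma)M$.
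\end{notation}

\subsection{The potential of one set}
Normalize $dd^c$ so that $dd^c\log\abs z$ is the unit mass at $0$. Let $\omega$ be the Fubini--Study form on $\P^1$ of total mass $1$, and let
\[
\delta(y,y')=\frac{\abs{y-y'}}{\sqrt{(1+\abs y^2)(1+\abs{y'}^2)}}
\]
be the chordal metric. Fix a smooth function $\chi:\R\to[0,1]$ that equals $1$ near $0$ and vanishes on $[1/8,\infty)$. Put $g=\chi(\delta)\log\delta$, a function on $\P^1\times\P^1$.

Then $g\le0$, the difference $g-\log\delta$ is bounded, and $g=0$ where $\delta\ge1/8$. There is also an absolute constant $A_0$ such that
\begin{equation}\label{eq:green}
dd^cg\ge-A_0(\mathrm{pr}_1^*\omega+\mathrm{pr}_2^*\omega).
\end{equation}
Indeed, $\log\delta$ satisfies this with constant $1$, the function $g$ agrees with $\log\delta$ near the diagonal, and $g$ is smooth elsewhere.

A \emph{frame} is an ordered pair $(i,j)\in Q^2$ of marks in different parts. For a frame and $k\in Q$, let $y_k^{ij}=s_{ki}/s_{ji}:C\to\P^1$. This is the position of $k$ when $i,j,\infty$ are placed at $0,1,\infty$. By \eqref{eq:orders} and \eqref{eq:eT}, its degree is $\pair{e_{\{i,j,k\}}}$. Put
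\[
\Omega_k=\frac1{\abs Q^2}\sum_{(i,j)\text{ frame}}(y_k^{ij})^*\omega,
\]
a smooth semipositive form on $C$, and
\begin{equation}\label{eq:delta}
\delta_{ij}(k,k')=\delta(y_k^{ij},y_{k'}^{ij})=\frac{\abs{s_{kk'}}\abs{s_{ij}}}{\sqrt{(\abs{s_{ij}}^2+\abs{s_{ik}}^2)(\abs{s_{ij}}^2+\abs{s_{ik'}}^2)}}.
\end{equation}

For $B\in\cB$, let $\Pi_B$ be the set of probability measures $a$ on $B$ with $a(k)\le2/\abs B$ for all $k$. Given $a\in\Pi_B$, let $\hat a$ be the law of $(k,k',i,j)$, where the four marks are independent, $k$ and $k'$ have law $a$, and $i$ and $j$ are uniform in $Q$. Call the quadruple \emph{nondegenerate} if $(k,k')$ and $(i,j)$ are both frames.

If $B\notin\cA_1$, then every part has $a$-measure at most $2/3$. The nondegenerate quadruples then have $\hat a$-measure at least $(1-\tau)/3\ge\eta$, so the following definition makes sense.

\begin{definition}\label{def:G}
For $B\notin\cA_1$, $a\in\Pi_B$ and $z\in C^\circ$, let
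\[
G_a(z)=\max_w\sum w(k,k',i,j)\,g\big(y_k^{ij}(z),y_{k'}^{ij}(z)\big),
\]
where $w$ runs over the probability measures on nondegenerate quadruples with $w\le\hat a/\eta$.
\end{definition}

Thus $G_a$ is the average of the largest values of $g$, taken over a set of $\hat a$-measure $\eta$. It is nonpositive and jointly continuous in $(a,z)$. A finite maximum of subharmonic functions is subharmonic, so \eqref{eq:green} gives
\begin{equation}\label{eq:curvature}
dd^cG_a\ge-\frac{2A_0}\eta\sum_ka(k)\,\Omega_k\qquad\text{on }C^\circ.
\end{equation}

For $z_0\in C$, let $n_B(z_0)$ be the sum of $m_{z_0}(S)$ over the clusters with $\abs S\le\tau\abs Q$ and $\abs{B\setminus S}\le\tau\abs B$.

\begin{lem}\label{lem:pole}
If $\zeta$ is a local coordinate centered at $z_0$, then $G_a\le\frac12n_B(z_0)\log\abs\zeta+O(1)$ near $z_0$, uniformly in $a\in\Pi_B$.
\end{lem}

\begin{proof}
By \eqref{eq:orders} and \eqref{eq:delta}, for a nondegenerate quadruple, $\delta_{ij}(k,k')$ vanishes at $z_0$ to order
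\[
\sum_Sm_{z_0}(S)\,\big(e_{\{k,k'\}}+e_{\{i,j\}}-e_{\{i,j,k\}}-e_{\{i,j,k'\}}\big)(S).
\]
The coefficient of $m_{z_0}(S)$ is always nonnegative. It equals $1$ when $k,k'\in S$ and $\{i,j\}\not\subseteq S$. If $S$ is counted in $n_B(z_0)$, this event fails with $\hat a$-probability at most $4\tau+\tau^2\le\eta/2$. It therefore has $w$-probability at least $1/2$ for every $w$ in Definition \ref{def:G}. The lemma follows because $g-\log\delta$ is bounded.
\end{proof}

\subsection{Few sets are crowded at once}

\begin{definition}\label{def:crowded}
A member $B\notin\cA_1$ is \emph{crowded} at $z\in C^\circ$ if, for some $a\in\Pi_B$, the quadruples for which $(i,j)$ is a frame and $\delta_{ij}(k,k')(z)>1/8$ have $\hat a$-measure less than $\eta$.
\end{definition}

If $B$ is not crowded at $z$, then it is not crowded at nearby points, and $G_a(z)=0$ for all $a\in\Pi_B$.

\begin{lem}\label{lem:four}
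Fix $z\in C^\circ$ and $k\in Q$. Among any four marks in distinct parts, there are three distinct marks $i,j,l$ with $\delta_{ij}(k,l)\ge1/4$ at $z$.
\end{lem}

\begin{proof}
Choose an affine coordinate in which $k$ is at $0$. Number the four marks so that their positions satisfy $\abs{x_1}\le\dots\le\abs{x_4}$. Take $i=1$, and choose $j\in\{2,3\}$ so that $e=\abs{x_j-x_1}>0$ is as large as possible. Then
\[
\delta_{1j}(k,l)=\frac{\abs{x_l}\,e}{\sqrt{(e^2+\abs{x_1}^2)(e^2+\abs{x_l-x_1}^2)}}.
\]
If $e\ge\abs{x_1}$, take $l=4$. The two factors under the root are at most $2e^2$ and $8\abs{x_4}^2$, so the quotient is at least $1/4$. If $e<\abs{x_1}$, let $l$ be the other element of $\{2,3\}$. The factors are at most $2\abs{x_1}^2$ and $2e^2$, so the quotient is at least $1/2$.
\end{proof}

\begin{lem}\label{lem:crowded}
There is a constant $A_2=A_2(\sigma)$ such that at most $M_1:=A_2M$ members of $\cB$ are crowded at any $z\in C^\circ$.
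\end{lem}

\begin{proof}
For each crowded $B$, choose $a_B$ as in Definition \ref{def:crowded}. By averaging over $k'$, choose a mark $k_B$ for which the same bound on the probability holds with $k'=k_B$ fixed.

Choose independent uniform marks $i_1,\dots,i_R\in Q$. Call a frame \emph{sampled} if both its entries are among them. Put
\begin{align*}
E_B&=\{k\in Q:\delta_{ij}(k,k_B)\le1/8\text{ for all sampled frames }(i,j)\},\\
U_B&=\{k\in Q:\delta_{ij}(k,k_B)<1/4\text{ for all sampled frames }(i,j)\}.
\end{align*}

\noindent\textit{Claim 1.} With probability at least $3/4$, the set $E_B$ contains a third of $B$.

The expectation of $a_B(Q\setminus E_B)$ is at most $R^2\eta=1/12$. So $a_B(E_B)\ge2/3$ with probability at least $3/4$. The claim follows because $a_B(k)\le2/\abs B$.

\smallskip
\noindent\textit{Claim 2.} With probability at least $3/4$, the set $U_B$ is small.

Choose one more independent uniform mark $i_0$. Call an index $l\in\{0,\dots,R\}$ \emph{hidden} if $i_l$ shares its part with none of the other $R$ chosen marks, and $\delta_{ij}(i_l,k_B)<1/4$ for every frame made from those $R$ marks. By Lemma \ref{lem:four}, at most three indices are hidden. By symmetry, $0$ is hidden with probability at most $3/(R+1)$. Hence
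\[
\E\,\abs{U_B}/\abs Q=\Pr(i_0\in U_B)\le\frac3{R+1}+R\tau\le\frac\sigma4,
\]
and Markov's inequality gives the claim.

\smallskip
Fix a sample for which both conclusions hold for at least half of the crowded members. Partition $\P^1$ into an absolute number $J$ of sets of diameter less than $1/8$. Sort these members into at most $J^{R^2}$ classes, according to which sets contain the points $y^{ij}_{k_B}(z)$ for the sampled frames. If $B$ and $B'$ are in the same class, then $E_{B'}\subseteq U_B$. So the small set $U_B$ contains a third of every member of its class, and each class has fewer than $M$ members. We may take $A_2=2J^{R^2}$.
\end{proof}

\subsection{Sharing the marks}
One mark may lie in many crowded sets. In view of \eqref{eq:curvature}, we must choose the measures $a$ so that they do not pile up on it. We must also be able to add a new set without changing the measures already chosen.

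Put
\[
b_B(Z)=\max\Big(0,\ \frac{2\abs{B\cap Z}}{\abs B}-1\Big),\qquad\rho=\frac{2(M_1+M+1)}{\sigma\abs Q}.
\]
The function $b_B$ is increasing and supermodular, and $a(Z)\ge b_B(Z)$ for all $a\in\Pi_B$. By hypothesis, $\sum_Bb_B(Z)\le M$ for small $Z$.

Choose a small set $Z_0$ maximizing $\sum_Bb_B(Z)-\rho\abs Z$. The maximum is nonnegative, so $\abs{Z_0}\le\sigma\abs Q/2$. Let $\cA$ consist of $\cA_1$ and the members with $b_B(Z_0)>0$, and put $\cB'=\cB\setminus\cA$. Then $\abs\cA\le(2+2/\sigma)M$. Moreover,
\begin{equation}\label{eq:start}
\sum_{B\in\cB'}b_B(Z)\le\rho\abs Z\qquad\text{for all small }Z.
\end{equation}
This is clear if $\abs Z\ge\sigma\abs Q/2$. Otherwise $Z\cup Z_0$ is small, and the left side is at most $\sum_{B\in\cB}\big(b_B(Z\cup Z_0)-b_B(Z_0)\big)\le\rho\abs Z$.

\begin{definition}
Let $\cC\subseteq\cB'$ with $\abs\cC\le M_1$. An \emph{allocation} for $\cC$ is a choice of $a_B\in\Pi_B$, for each $B\in\cC$, such that
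\[
\sum_{B\in\cC}a_B(Z)+\sum_{B\in\cB'\setminus\cC}b_B(Z)\le\rho\abs Z\qquad\text{for all small }Z.
\]
\end{definition}

Singletons are small, so an allocation satisfies $\sum_Ba_B(k)\le\rho$ for every mark $k$. By \eqref{eq:start}, the empty family has an allocation.

\begin{lem}\label{lem:extend}
Let $\cC\subseteq\cC'\subseteq\cB'$ with $\abs{\cC'}\le M_1$. Every allocation for $\cC'$ restricts to one for $\cC$, and every allocation for $\cC$ extends to one for $\cC'$.
\end{lem}

\begin{proof}
The first statement holds because $b_B\le a_B$. For the second, we may assume that $\cC'=\cC\sqcup\{B_0\}$. The function
\[
F(Z)=\rho\abs Z-\sum_{B\in\cC}a_B(Z)-\sum_{B\in\cB'\setminus\cC'}b_B(Z)
\]
is submodular, and $F\ge b_{B_0}$ on small sets. By the choice of $\rho$, we have $F(Z)\ge1$ if $Z$ is small and $\abs Z\ge\sigma\abs Q/2$. Let $\widehat F(Z)$ be the minimum of $1$ and the numbers $F(Z')$ for small $Z'\supseteq Z$. Then $\widehat F$ is increasing, $\widehat F(\emptyset)=0$, and $\widehat F\ge b_{B_0}$.

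We check that $\widehat F$ is submodular. If $\widehat F(Z_1)=1$ or $\widehat F(Z_2)=1$, the submodular inequality for $Z_1,Z_2$ follows from monotonicity. Otherwise the two minima are attained at sets $Z_1',Z_2'$ of size less than $\sigma\abs Q/2$. Their union and intersection are small, so the inequality follows from the one for $F$.

Frank's sandwich theorem \cite{Frank} states that if a supermodular function is bounded above by a submodular one, and both vanish on $\emptyset$, then some additive function lies between them. We obtain an additive $a$ with $b_{B_0}\le a\le\widehat F$. Then $a\ge0$, $a(Q)=1$, and $a(k)\le1-b_{B_0}(Q\setminus\{k\})$, so $a\in\Pi_{B_0}$. Since $a\le F$ on small sets, we may take $a_{B_0}=a$.
\end{proof}

\subsection{Main result: Proof of the inequality}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
For $\cC\subseteq\cB'$ with $\abs\cC\le M_1$, the allocations form a nonempty compact set. Let $u_\cC$ be the maximum over this set of $\sum_{B\in\cC}G_{a_B}$. It is continuous and nonpositive on $C^\circ$. By \eqref{eq:curvature},
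\[
dd^cu_\cC\ge-\Omega,\qquad\text{where}\quad\Omega=\frac{2A_0\rho}{\eta}\sum_{k\in Q}\Omega_k.
\]

Let $\cC(z)$ be the family of members of $\cB'$ that are crowded at $z$. By Lemma \ref{lem:crowded}, we may define $u(z)=u_{\cC(z)}(z)$. For $z'$ near $z$ we have $\cC(z')\subseteq\cC(z)$, and the potentials of the members of $\cC(z)\setminus\cC(z')$ all vanish at $z'$. By Lemma \ref{lem:extend}, it follows that $u(z')=u_{\cC(z)}(z')$. So $u$ agrees locally with one of the functions $u_\cC$, and $dd^cu\ge-\Omega$ on $C^\circ$.

Since $u\le0$, it extends across the finite set $C\setminus C^\circ$. Then $dd^cu+\Omega$ is a positive measure on $C$ of total mass $\int_C\Omega$.

Let $z_0\in C\setminus C^\circ$. If $B\in\cB'$ has $n_B(z_0)>0$, then by Lemma \ref{lem:pole} its potentials are nonzero on a punctured neighborhood of $z_0$, so $B$ is crowded there. Hence
\[
u\le\frac12\sum_{B\in\cB'}n_B(z_0)\log\abs\zeta+O(1)
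\]
near $z_0$, and the measure has an atom of mass at least $\frac12\sum_{B\in\cB'}n_B(z_0)$ at $z_0$. Summing over $z_0$, the left side of \eqref{eq:main1} is at most
\[
2\int_C\Omega=\frac{4A_0\,\rho\abs Q}{\eta}\cdot\frac1{\abs Q^3}\sum_{i,j,k\in Q}\pair{e_{\{i,j,k\}}}.
\]
Finally, $\rho\abs Q\le2(A_2+2)M/\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By \eqref{eq:balanceintro}, we have $c_B\le d$ and $\sum_Bc_B\abs B(\abs B-1)\le N^2d$. This proves the theorem if $N<1/\tau$. It also shows that the members with $\abs B>\tau N$ contribute at most $2d/\tau^2$.

If $N\ge1/\tau$, apply Theorem \ref{thm:main1} with the singletons of $V$ as parts. The members of $\cA$ contribute at most $A_1Md$. The remaining members are counted in \eqref{eq:main1} with $S=B$, so they contribute at most $A_1Md$.
\end{proof}

\begin{cor}\label{cor:designs}
Let $\beta\ge1$. Suppose that the members of $\cB$ have size $k$ and pairwise share at most $\beta k^2/N$ marks. Then every complex curve meeting $\M_{0,n}$ satisfies $\sum_{B\in\cB}c_B\le A'(\beta)(N/k)\,d$, where $A'(\beta)$ depends only on $\beta$.

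In particular, give weight $1$ to the blocks of a symmetric $2$-$(N,k,\lambda)$ design with $2\le k<N$, and weight $0$ to all other sets. If a positive multiple of this tropical curve is the vector $(c_S)$ of a complex curve meeting $\M_{0,n}$, then $k\le A'(1)\lambda$.
\end{cor}

\begin{proof}
Take $\sigma=1/(18\beta)$. Suppose a set of at most $\sigma N$ marks contains a third of $j$ members. Apply the Cauchy--Schwarz inequality to the sum of their indicator functions. This gives
\[
(jk/3)^2\le\sigma N\,(jk+j^2\beta k^2/N),
\]
so $j\le N/k$. Thus Theorem \ref{thm:A} applies with $M\le2N/k$. A symmetric design has $N$ blocks, any two of which share $\lambda\le k^2/N$ points, and it has $d=\lambda$.
\end{proof}

\part{Application: Ample divisors on \texorpdfstring{$\Mbar_{0,n}$}{M0n-bar}}\label{part:divisors}

Theorem \ref{thm:A} gives divisor classes that are nonnegative on complex curves meeting the interior. A nef class must also be nonnegative on curves in the boundary. We arrange this by combining Theorem \ref{thm:main1} with a matching argument.

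\section{Nef divisors from expanding families}\label{sec:nef}

\begin{notation}\label{not:kappa}
Let $\tau$ and $A_1$ be the constants of Theorem \ref{thm:main1} for $\sigma=1/300$. Put $\varepsilon=\tau/4$, and fix an integer $\kappa\ge A_1+3/\varepsilon+604$. These are absolute constants. Let $M\ge1$ be an integer, and put $K=\kappa M$ and $\ell=\lceil N/M\rceil$. Let $\cB$ be a nonempty set of subsets of $V$, which we call \emph{blocks}.
\end{notation}

\begin{condition}\label{cond:expand}\hfill
\begin{enumerate}[(E1)]
\item Every block has at least $7K$ marks.
\item Any $M$ blocks cover all but at most $M$ marks.
\item Every set of at most $N/300$ marks contains a quarter of fewer than $M$ blocks.
\item There is an $r$ such that any two blocks are disjoint or share at least $r$ marks, and such that for every nonempty $Y\subseteq V$ with $\abs Y\le K$, at most $\abs Y$ blocks contain $r$ or more marks of $Y$.
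\end{enumerate}
\end{condition}

For an indexed family $\cA$ of subsets of $V$, put
\[
h_\cA(S)=\max_{\cI\subseteq\cA}\big(\abs\cI-\abs{\un\cI\setminus S}\big).
\]
The empty subfamily is allowed, so $h_\cA\ge0$. By the defect form of Hall's theorem, $h_\cA(S)$ is the number of members left unmatched by a maximum matching of $\cA$ into $V\setminus S$. Define also
\[
h_0(S)=\max_{\cI\subseteq\cB,\ \abs\cI\le M}\big(\abs\cI-\abs{\un\cI\setminus S}\big),\qquad h(S)=\max\big(h_0(S),\ K-\abs{V\setminus S}\big).
\]
Call a family attaining $h_0(S)$ \emph{optimal for $S$}. Its members satisfy $\abs{B\setminus S}\le M$. We have $h\ge0$, $h(V)=K$, and $h(B)\ge1$ for every block. By (E1), $h$ vanishes on sets of size at most $2$.

Finally, let $\Phi_j(S)=(\abs S/N)^j$. This is the expectation of $e_T(S)$, where $T$ is the set of values of $j$ independent uniform marks.

\begin{thm}\label{thm:nef}
There is an absolute integer constant $A_3$ with the following property. If $\cB$ satisfies Condition \ref{cond:expand}, then
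\[
D_h+A_3M\,(D_{\Phi_3}+D_{\Phi_{2\ell+1}})
\]
is nef on $\Mbar_{0,n}$ over $\C$.
\end{thm}

For the rest of this section, assume Condition \ref{cond:expand} and fix a complex test curve $\gamma$. We compare $h$ with a function that involves only a few blocks, and pay for the difference with $\Phi_3$ and $\Phi_{2\ell+1}$.

\subsection{Functions involving few blocks}

\begin{lem}\label{lem:few}
Let $\cA\subseteq\cB$ with $\abs\cA\le K-M$, and put $f(S)=\max(h_\cA(S),K-\abs{V\setminus S})$. Then $f\le h$ and $\pair f\ge0$.
\end{lem}

\begin{proof}
If $\cI\subseteq\cA$ has more than $M$ members, then (E2) gives $\abs\cI-\abs{\un\cI\setminus S}\le K-\abs{V\setminus S}$. Hence $f\le h$.

Let $\cA^+$ consist of $\cA$ and $K-\abs\cA$ copies of $V$. It has $K$ members, and $f=h_{\cA^+}$. Say that a part $P$ is the \emph{home} of $B\in\cA^+$ if $\abs{B\setminus P}\le3K$. By (E1), a member has at most one home. Let $B'$ be $B$ with its home removed, or $B$ itself if it has no home.

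Take a maximum matching of $\cA^+$ into $V\setminus Q$. Extend it by augmenting paths to a maximum matching $B\mapsto v(B)\in B'$. Augmenting keeps matched marks matched. So exactly $K-f(Q)$ marks outside $Q$ are matched, and no matching uses more.

Suppose that $v(B)\in Q$. Then every mark of $B\setminus Q$ is matched, since otherwise we could rematch $B$ outside $Q$. The part of $v(B)$ is not the home of $B$, so $B$ has more than $3K$ marks outside that part. We can therefore choose, for all such $B$, distinct unmatched marks $w(B)\in B\cap Q$ with $v(B)$ and $w(B)$ in different parts.

An unmatched member has $\abs{B'}\le K$, so it has a home. Let $u_P$ be the number of unmatched members with home $P$, and put
\[
\tilde f=\sum_Pu_P\,e_P+\sum_{v(B)\in Q}e_{\{v(B),w(B)\}}.
\]
Then $\pair{\tilde f}=0$, $\tilde f(P)=u_P$, and $\tilde f(Q)=f(Q)$.

\smallskip
\noindent\textit{Claim 1.} We have $\tilde f(S)\ge f(S)$ for every union $S$ of parts.

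Let $\cI\subseteq\cA^+$ attain $f(S)$. Its members have at most $K$ marks outside $S$, so their homes, where they exist, lie in $S$. Hence each member of $\cI$ either contributes $1$ to $\tilde f(S)$, or has one of its marks $v(B),w(B)$ outside $S$. These marks are distinct, so $\tilde f(S)\ge\abs\cI-\abs{\un\cI\setminus S}$.

\smallskip
\noindent\textit{Claim 2.} We have $u_P=f(P)$ for every part $P$.

By Claim 1, it is enough to show that $\sum u_P\le\sum f(P)$. By the defect form of Hall's theorem, $\sum u_P$ is the maximum of $\abs\cI-\abs{\bigcup_{B\in\cI}B'}$. Take a minimal $\cI$ attaining it, and let $U=\bigcup_{B\in\cI}B'$. Then $\abs U\le K$, so every member of $\cI$ has a home. By minimality, every nonempty $Y\subseteq U$ meets more than $\abs Y$ members of $\cI$; otherwise we could delete those members.

Let $Y$ be the set of marks that lie in two members of $\cI$ with different homes. Then $Y\subseteq U$. Suppose that $Y\ne\emptyset$. Then no member of $\cI$ is a copy of $V$, because a home of $V$ is a home of every member. Any member that meets $Y$ meets a member with a different home. By (E4) they share at least $r$ marks, all of which lie in $Y$. So more than $\abs Y$ blocks contain at least $r$ marks of $Y$, contradicting (E4).

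Hence members of $\cI$ with different homes are disjoint. Writing $\cI_P$ for those with home $P$, we get
\[
\sum_Pu_P=\sum_P\big(\abs{\cI_P}-\abs{\un{\cI_P}\setminus P}\big)\le\sum_Pf(P).
\]

By the two claims, $\pair f=\pair{\tilde f}+\sum_Sc_S\,(\tilde f-f)(S)\ge0$.
\end{proof}

\begin{lem}\label{lem:X}
For every $X\subseteq V$ with $\abs X\ge4M$, there is a family $\cA_X$ of fewer than $M$ blocks such that
\[
h_0(S)\le h_{\cA_X}(S)+4M\,\frac{\abs{S\cap X}}{\abs X}\qquad\text{for all }S\subseteq V.
\]
\end{lem}

\begin{proof}
Put $\theta=4M/\abs X\le1$. Let $\cA_X$ maximize $\abs\cA-\theta\abs{X\cap\un\cA}$ among families of at most $2M$ blocks. By (E2), a family with at least $M$ members gives at most $2M-\theta(\abs X-M)<0$. So $\abs{\cA_X}<M$.

Let $\cI$ be optimal for $S$, and put $Z=\un\cI\setminus\un{\cA_X}$. Comparing $\cA_X$ with $\cA_X\cup\cI$ gives
\[
\abs{\cI\setminus\cA_X}\le\theta\abs{X\cap Z}\le\theta\abs{S\cap X}+\abs{Z\setminus S}.
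\]
On the other hand, $\abs{\un\cI\setminus S}\ge\abs{\un(\cI\cap\cA_X)\setminus S}+\abs{Z\setminus S}$. The two inequalities give the lemma.
\end{proof}

\subsection{Large clusters}
For a cluster $S$, put
\[
\pi(S)=\sum_{P\subseteq S}\frac{\abs P}N\cdot\frac{\abs{S\setminus P}}{\abs{V\setminus P}}.
\]

\begin{lem}\label{lem:large}
If $\abs{V\setminus Q}<4M$, then
\[
\sum_{\abs{Q\setminus S}\ge M}c_S\,\pi(S)\le4e^{40}\,\pair{\Phi_{2\ell+1}}.
\]
\end{lem}

\begin{proof}
Choose $2\ell+1$ independent uniform marks, and let $T$ be the set of their values. Since $4M/N\le1/2$ and $2\ell+1\le5N/M$, we have $T\subseteq Q$ with probability at least $e^{-40}$. Condition on this event. The marks are then independent and uniform in $Q$.

Let $i$ be the first mark. Let $j$ be the first of the next $\ell$ marks that lies outside the part of $i$, if there is one. By \eqref{eq:eT}, it suffices to show the following for each cluster $S$ with $\abs{Q\setminus S}\ge M$: with conditional probability at least $\pi(S)/4$, the mark $j$ exists, $i,j\in S$, and $T\not\subseteq S$.

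For a part $P\subseteq S$, we have $i\in P$ with probability at least $\abs P/N$. Given this, $j$ exists with probability at least $1-(1-M/N)^\ell\ge1/2$. It is then uniform in $Q\setminus P$, so it lies in $S$ with probability at least $\abs{S\setminus P}/\abs{V\setminus P}$. Independently, one of the last $\ell$ marks lies outside $S$ with probability at least $1/2$. Summing over $P$ gives the bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nef}}
Call a part \emph{heavy} if it has more than $\varepsilon N$ marks, and \emph{light} otherwise. There are fewer than $1/\varepsilon$ heavy parts. By (E1) we have $N\ge7K$, so $\varepsilon N\ge4M$. Let $\cA$ be the union of the following families of blocks.
\begin{enumerate}[(a)]
\item An optimal family for $Q$, and one for each heavy part.
\item The families $\cA_X$ of Lemma \ref{lem:X} for $X=V\setminus Q$, and for $X=P$ and $X=V\setminus P$ with $P$ heavy, whenever $\abs X\ge4M$.
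\item All blocks a quarter of which lies in a single light part.
\item If $\abs{V\setminus Q}<4M$ and all parts are light: the exceptional family given by Theorem \ref{thm:main1} for the sets $B\cap Q$, $B\in\cB$.
\end{enumerate}
In case (d) we have $\abs Q\ge N/2$ and $\abs{B\cap Q}\ge\frac34\abs B$, so the hypotheses of Theorem \ref{thm:main1} follow from (E3). The light parts can be grouped into at most $601$ sets of size at most $N/300$, so (c) contributes at most $601M$ blocks. Altogether,
\[
\abs\cA\le(2+3/\varepsilon+601+A_1)M\le K-M.
\]

Let $f$ be the function of Lemma \ref{lem:few}, and put $x=h-f\ge0$. By (a) and (c), the family $\cA$ contains an optimal family for $Q$ and for every part. So $x$ vanishes on these sets, and
\begin{equation}\label{eq:excess}
\pair h=\pair f-\sum_Sc_S\,x(S)\ge-\sum_Sc_S\,x(S).
\end{equation}
Let $S$ be a cluster with $x(S)>0$. Then $h(S)=h_0(S)>K-\abs{V\setminus S}$, and therefore
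\[
x(S)\le h_0(S)-h_\cA(S)\le M\qquad\text{and}\qquad\abs{V\setminus S}>K-M.
\]
If $\abs{V\setminus Q}\ge4M$, then Lemma \ref{lem:X} with $X=V\setminus Q$ shows that there is no such $S$, so $\pair h\ge0$. We may therefore assume that $\abs{V\setminus Q}<4M$. Then $\abs{Q\setminus S}\ge M$. There are three cases.

\medskip
\noindent\textbf{Case 1: $S$ contains a heavy part $P$.} Lemma \ref{lem:X} with $X=V\setminus P$ gives
\[
x(S)\le4M\,\abs{S\setminus P}/\abs{V\setminus P}\le4M\pi(S)/\varepsilon.
\]

\noindent\textbf{Case 2: $S$ contains no heavy part, and $\abs S>2\varepsilon N$.} Then $\abs{S\setminus P}\ge\varepsilon N$ for every part $P\subseteq S$. So $\pi(S)\ge2\varepsilon^2$, and $x(S)\le M\pi(S)/\varepsilon^2$.

\medskip
\noindent\textbf{Case 3: $S$ contains no heavy part, and $\abs S\le2\varepsilon N$.} If some part $P$ were heavy, then Lemma \ref{lem:X} with $X=P$ would give $x(S)=0$. So all parts are light, and (d) applies. Deleting the blocks outside $\cA$ from an optimal family for $S$ shows that
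\[
x(S)\le\#\{B\in\cB\setminus\cA:\abs{B\setminus S}\le M\}.
\]
Here $\abs S\le\tau\abs Q$, and $M\le\tau\abs{B\cap Q}$ by (E1). So these pairs $(S,B)$ are counted in \eqref{eq:main1}.

\medskip
By Lemma \ref{lem:large}, Cases 1 and 2 contribute at most $4e^{40}\varepsilon^{-2}M\pair{\Phi_{2\ell+1}}$ to the sum in \eqref{eq:excess}. By Theorem \ref{thm:main1}, Case 3 contributes at most $A_1M(N/\abs Q)^3\pair{\Phi_3}\le8A_1M\pair{\Phi_3}$. Hence
\[
\pair{h+A_3M(\Phi_3+\Phi_{2\ell+1})}\ge0
\]
for any $A_3\ge\max(8A_1,4e^{40}\varepsilon^{-2})$. Lemma \ref{lem:criterion} completes the proof.\qed

\section{Expanding families from polynomials over finite fields}\label{sec:construction}

\begin{notation}\label{not:parameters}
Let $p$ and $n$ be as in Theorem \ref{thm:B}, and put $L=\lceil\log_2n\rceil$. Let $q$ be the largest power of $p$ with $800\kappa L^2q^2\le N$. Put
\[
\mu=32L,\qquad M=\mu q,\qquad K=\kappa M,\qquad\nu=6\kappa\mu,\qquad r=2\nu L+1.
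\]
\end{notation}

By maximality,
\begin{equation}\label{eq:q}
q>\frac{\sqrt N}{pL\sqrt{800\kappa}}.
\end{equation}
If $c$ is small enough, the hypothesis $t_0\ge1$ forces $n$ to exceed any given absolute constant, and it forces $q>\nu$. We assume this.

Choose polynomials $f_i\in\F_q[z]$ of degree at most $\nu$, for $i\in V$, independently and uniformly at random. For each $i$, the values of $f_i$ at any $\nu+1$ distinct points of $\F_q$ are independent and uniform. Let $\cB$ consist of the $q^2$ sets
\[
B_{z,y}=\{i\in V:f_i(z)=y\},\qquad z,y\in\F_q.
\]

\begin{lem}\label{lem:random}
With positive probability, the $f_i$ are distinct and all of the following hold.
\begin{enumerate}
\item Each $\abs{B_{z,y}}$ is within a factor $2$ of $N/q$. For $z\ne z'$, each $\abs{B_{z,y}\cap B_{z',y'}}$ is within a factor $2$ of $N/q^2$.\label{it:sizes}
\item Any $M$ blocks cover all but at most $M$ marks.\label{it:cover}
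\item For any $j$ blocks, where $1\le j\le K$, fewer than $j/2$ marks lie in $\nu$ or more of them.\label{it:mult}
\end{enumerate}
\end{lem}

\begin{proof}
We show that each requirement fails with probability tending to $0$ as $n\to\infty$, uniformly in $p$. Two of the polynomials coincide with probability at most $n^2q^{-\nu}$. In \eqref{it:sizes} there are at most $n^2$ binomial variables, each of mean at least $800L^2$, so Chernoff's bound applies.

For \eqref{it:cover}, we use \cite[Lemma 2.3]{BR}: if $s\ge4$ is even and $X$ is a sum of $s$-wise independent $[0,1]$-valued variables with mean $\mu$, then
\[
\Pr(\abs{X-\mu}\ge a)\le8\Big(\frac{s\mu+s^2}{a^2}\Big)^{s/2}\qquad\text{for }a>0.
\]
Fix $M$ blocks and a mark. The number of these blocks containing the mark is a sum of indicators indexed by $z\in\F_q$, and it has mean $\mu$. Taking $s=4L$ and $a=\mu$, we find that the mark is uncovered with probability at most $8(9/64)^{2L}\le8n^{-4}$. The marks are independent, and there are at most $n$ blocks. So \eqref{it:cover} fails with probability at most $n^M\cdot n^M\cdot(8n^{-4})^M$.

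For \eqref{it:mult}, a given mark lies in at least $\nu$ of $j$ given blocks with probability at most
\[
\binom j\nu q^{-\nu}\le\Big(\frac{eK}{\nu q}\Big)^\nu\le2^{-\nu}\le n^{-32}.
\]
So \eqref{it:mult} fails with probability at most $\sum_{j\ge1}n^j\,n^{-31\lceil j/2\rceil}\le\sum_{j\ge1}n^{-14j}$.
\end{proof}

Fix such polynomials. By \eqref{it:sizes}, the $q^2$ blocks are distinct proper subsets of $V$.

\begin{prop}\label{prop:expand}
The family $\cB$ satisfies Condition \ref{cond:expand}.
\end{prop}

\begin{proof}
Every block has at least $N/(2q)\ge400\kappa L^2q\ge7K$ marks, which is (E1). Condition (E2) is Lemma \ref{lem:random}\eqref{it:cover}.

For (E3), suppose that $Z$ contains a quarter of each of $M$ blocks. Let $m(i)$ be the number of these blocks containing $i$. By Lemma \ref{lem:random}\eqref{it:sizes},
\[
\sum_{i\in Z}m(i)\ge\frac{\mu N}8\qquad\text{and}\qquad\sum_{i\in V}m(i)^2\le2\mu N+2\mu^2N\le4\mu^2N.
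\]
The Cauchy--Schwarz inequality gives $\abs Z\ge N/256$.

For (E4), two blocks are disjoint or share at least $400\kappa L^2\ge r$ marks. Since $N<2^L$, it remains to prove the case $j=L$ of the following statement.

\smallskip
\noindent\textit{Claim.} If $Y$ is nonempty, $\abs Y\le K$ and $\abs Y<2^j$, then fewer than $\abs Y$ blocks contain more than $2\nu j$ marks of $Y$.

\smallskip
This is vacuous for $j=0$. Let $j\ge1$, and suppose that $\abs Y$ blocks each contain more than $2\nu j$ marks of $Y$. Let $Y_1\subseteq Y$ be the set of marks lying in at least $\nu$ of them. By Lemma \ref{lem:random}\eqref{it:mult}, we have $\abs{Y_1}<\abs Y/2$. There are at most $\nu\abs Y$ incidences between these blocks and $Y\setminus Y_1$, so at least half of the blocks contain at most $2\nu$ marks of $Y\setminus Y_1$. Each of those contains more than $2\nu(j-1)$ marks of $Y_1$. So $Y_1$ is nonempty and violates the Claim for $j-1$. The Claim follows by induction.
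\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $D_0$ be the rational class attached to $\cB$ by Theorem \ref{thm:nef}. It is nef over $\C$, and
\[
\deg D_0\le E:=(\kappa+2A_3)M.
\]

Let $\gamma:\P^1\to\Mbar_{0,n}$ be the curve over $\overline{\F}_p$ that sends $z$ to the configuration $(\infty,(f_i(z))_{i\in V})$. It meets the interior because the $f_i$ are distinct. The sections $s_{ij}$ pull back to the differences $f_i-f_j$, viewed as sections of $\mathcal O(\nu)$, with their common zeros removed. So $0\le d\le\nu$.

At $z\in\F_q$ the differences have no common zero. By \eqref{eq:orders}, the maximal clusters with $m_z(S)>0$ are exactly the blocks $B_{z,y}$. Thus $c_B\ge1$ for each of the $q^2$ blocks. Since $h\ge0$ and $h(B)\ge1$, we have $D_h\cdot\gamma\le\nu K-q^2$. Also $D_{\Phi_j}\cdot\gamma\le\nu$ by \eqref{eq:eT}. Therefore
\[
D_0\cdot\gamma\le\nu E-q^2.
\]

Add a small positive rational multiple of an ample class to $D_0$. This gives a class $D$, ample over $\C$, with $\deg D\le2E$ and $D\cdot\gamma\le2\nu E-q^2$. For $0\le t\le t_0\deg D$, using $t_0\ge1$, we get
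\[
(D+t\psi)\cdot\gamma\le4\nu E\,t_0-q^2.
\]
The quotient $q^2/(4\nu E)$ is an absolute constant times $q/L^2$. By \eqref{eq:q}, it exceeds $t_0$ if $c$ is small enough. This proves (2).

Every $\Delta_S$ has nonnegative degree on $\gamma$, and linear relations among divisor classes do not depend on the field. So (2) implies (1). Both statements are unchanged when $D$ is replaced by a positive multiple, which we choose to be very ample.
\end{proof}

\section{Optimality of the exponent}\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Identify $V$ with $[N]$. Write $D=D_f$, where $f$ vanishes on sets of size at most $2$. Then $f(V)=\deg D$. For $T\not\ni i$, put $\varphi_i(T)=f(T\cup\{i\})-f(T)$.

Let $T,T',\{i\}$ be disjoint and nonempty. By the proof of Lemma \ref{lem:criterion}, the degree of $D$ on a one-dimensional stratum whose moving vertex has these three parts is
\[
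\varphi_i(T\cup T')-\varphi_i(T)-\varphi_i(T').
\]
So $\varphi_i$ is superadditive. It vanishes on singletons, so it is nonnegative and increasing. Put $X_i=\varphi_i([i-1])$. Then
\[
\sum_iX_i=\deg D\qquad\text{and}\qquad f(S)=\sum_{i\in S}\varphi_i(S\cap[i-1]).
\]

Fix $i$, and partition $[i-1]$ greedily as follows. Among the nonempty sets of size less than $\sqrt N$ that are disjoint from those already chosen, choose one on which $\varphi_i$ is largest. If $j$ lies in the chosen set $T'$, put
\[
w_{ij}=\varphi_i(T')+X_i/\sqrt N.
\]
By superadditivity, $\sum_jw_{ij}\le2\sqrt N\,X_i$.

We have $\sum_{j\in T}w_{ij}\ge\varphi_i(T)$ for every nonempty $T\subseteq[i-1]$. If $\abs T\ge\sqrt N$, this follows from $\varphi_i(T)\le X_i$. Otherwise, the first chosen set $T'$ that meets $T$ satisfies $\varphi_i(T')\ge\varphi_i(T)$.

Hence $w=\sum_{j<i}w_{ij}\,e_{\{i,j\}}$ satisfies $w\ge f$ and $w(V)\le2\sqrt N\deg D$. Since $D_w=0$,
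\[
D+\big(w(V)-\deg D\big)\psi=\sum_S\big(w(S)-f(S)\big)\Delta_S.
\]
The right side is boundary-effective, and so is $\psi$. The theorem follows.
\end{proof}

\end{document}
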